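\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\NN{\mathbf{N}}
\def\ZC{\ZZ[\![C]\!]}
\def\trdeg{\operatorname{trdeg}}
\def\ord{\operatorname{ord}}
\def\Frac{\operatorname{Frac}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nesterenko's method in several variables]{Nesterenko's method in several variables\\ and the higher Ramanujan equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
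The higher Ramanujan equations were introduced in the hope of extending Nesterenko's method to several variables. We extend the method and prove a limit on what it can give. Let $f$ be a transcendental, differentially algebraic power series in any number of variables whose coefficients are integers of polynomial growth. We show that at every interior point, complex or $p$-adic, some derivative of $f$ takes a transcendental value. No zero lemma is assumed and there is no exceptional set. This applies to modular forms on every symmetric tube domain, including the exceptional domain of type $E_7$.

In the other direction, we construct arbitrarily many series in $n\ge 2$ variables that have the growth, zero lemma and size properties on which Nesterenko's argument rests, and whose derivatives at a certain point all lie, together with the coordinates of the point, in a field of transcendence degree two. These properties alone therefore cannot give the analogue of Nesterenko's theorem in higher dimension.
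\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E_2,E_4,E_6\in\ZZ[\![X]\!]$ be the normalized Eisenstein series, and put $\theta=X\frac{d}{dX}$. Ramanujan's identities
\begin{align*}
12\,\theta E_2=E_2^2-E_4,\qquad 3\,\theta E_4=E_2E_4-E_6,\qquad 2\,\theta E_6=E_2E_6-E_4^2
\end{align*}
are one of the ingredients of the following theorem.

\begin{theorem}[Nesterenko \cite{Nes96}]\label{nes}
If $q\in\CC$ and $0<|q|<1$, then at least three of the numbers $q$, $E_2(q)$, $E_4(q)$, $E_6(q)$ are algebraically independent.
\end{theorem}

The proof uses three facts about the series $X,E_2,E_4,E_6$.
\begin{enumerate}[(i)]
\item Their coefficients are integers of slow growth.
\item They satisfy a \emph{zero lemma}, which bounds the order of vanishing at the origin of polynomials in them.
\item Their derivatives of order $j$ at $q$ are values, at a fixed tuple of numbers, of polynomials whose degree and logarithmic height are $j^{1+o(1)}$ at most.
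\end{enumerate}
The differential equations enter only through (ii) and (iii). Philippon's theory of $K$-functions \cite{Phi98} treats properties of this kind as axioms, and Fonseca \cite{Fon17} has given a geometric form of the method. Both concern functions of one variable.

In \cite{Fon16}, Fonseca constructed $g(g+1)/2$ commuting vector fields on a moduli stack $\mathcal{B}_g$ over $\ZZ$ which generalize Ramanujan's system. In \cite{Fon18} he showed that they have a solution with integral $q$-expansion, whose coordinates are algebraic over the derivatives of Siegel modular functions. The aim, stated as an open question in \cite{Fon18} and \cite{Fon20}, was to adapt Nesterenko's method to such functions of several variables. The work of Bertrand and Zudilin \cite{BZ03} on Siegel modular forms and that of Pellarin \cite{Pel04} on Hilbert modular forms supply further differential algebra for this purpose. As far as we know, no transcendence theorem has so far been obtained in this way. One step of Nesterenko's proof counts the zeros of an auxiliary function by Jensen's formula, and in several variables the zeros are no longer isolated.

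Here are our results. The terms used in the statements are defined in \ref{terminology}.

Let $C\subset\RR^n$ be a cone, for instance the positive orthant or the cone of positive semidefinite quadratic forms, and let $\ZC$ be the ring of series $\sum_{\nu\in C\cap\ZZ^n}a_\nu X^\nu$ with $a_\nu\in\ZZ$. Put $\theta_i=X_i\,\partial/\partial X_i$ and $\theta^I=\theta_1^{I_1}\cdots\theta_n^{I_n}$ for $I\in\NN^n$.

\begin{theorem}\label{main}
Let $f\in\ZC$ be differentially algebraic, of growth exponent less than $1$, and transcendental over $\QQ(X_1,\ldots,X_n)$. Then, for every interior point $q$, complex or $p$-adic, at least one of the numbers $\theta^If(q)$, $I\in\NN^n$, is transcendental.
\end{theorem}

The point $q$ is allowed to be singular for the differential equations satisfied by $f$, and no zero lemma is required. In Bombieri's several-variable version of the Schneider--Lang theorem \cite{Bom70}, the points with algebraic values are only confined to a hypersurface. Here there are no such points.

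\begin{coro}\label{tube}
Let $\mathcal{D}=\RR^n+i\Omega$ be a symmetric tube domain with $n\ge2$, and let $\Gamma$ be an irreducible arithmetic lattice of automorphisms of $\mathcal{D}$ containing the translations by $\ZZ^n$. Let $f\neq0$ be a holomorphic modular form of positive weight for $\Gamma$ whose expansion in the variables $X_j=e^{2\pi i\tau_j}$ has coefficients in $\ZZ$. If $q$ is a complex or $p$-adic point with $(-\log|q_j|)_j\in\Omega$, then one of the numbers $\theta^If(q)$ is transcendental.
\end{coro}

For the Siegel and Hilbert modular groups, these numbers are values of Fonseca's solutions. At complex points they can be expressed through periods of abelian varieties, and stronger statements are then available by other methods. Moreover, results on the period conjecture itself have just been announced in \cite{OAI}, which we know from its use in \cite{Xia26} and do not rely on. The proof of Corollary \ref{tube} involves no abelian variety and no period. It applies, for example, to Kim's form of weight $4$ \cite{Kim93} on the $27$-dimensional domain of type $E_7$, for which we know of no interpretation of the values as periods and of no earlier result of this kind.

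Theorem \ref{main} comes from the following inequality. It contains Theorem \ref{nes}, given Nesterenko's zero lemma, as the case $n=1$, $N=4$, $\gamma=0$, $s=1$.

\begin{theorem}\label{criterion}
Let $f_1,\ldots,f_N\in\ZC$ be algebraically independent and of growth exponent at most $\gamma$, where $0\le\gamma<1$. Let $q$ be an interior point at which they have size exponent at most $s\ge1$ over a tuple $\xi$, and put $\kappa=\trdeg_{\QQ}\QQ(\xi)$. Assume either that $\kappa=0$, or that $q$ is complex and $f_1,\ldots,f_N$ satisfy the zero lemma. Then
\begin{align}\label{ineq}
(\kappa+1)\,s\,\Big(n-1+\gamma+(1-\gamma)\frac nN\Big)\ge n.
\end{align}
\end{theorem}

The new ingredient is a bound of order $T^{1-1/n}h^{1/n}$ for the multiplicity at $q$ of an integral series that vanishes to order $T$ at the origin and has coefficients of logarithmic size $h$ (Proposition \ref{mult}). It is a relative of the inequality of Erd\H{o}s and Tur\'an \cite{ET50}, and the exponent $1-1/n$ is best possible.

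For $n\ge2$, inequality (\ref{ineq}) says nothing once $\kappa\ge1$, however large $N$ is. A count of parameters suggests instead the bound $\kappa+1\ge N/n$. The graphs of Fonseca's solutions have $N>3n$, so such a bound would give three algebraically independent numbers. Our last theorem shows that (i), (ii) and (iii) imply nothing of the sort.

\begin{theorem}\label{barrier}
Let $n\ge2$, $k\in\{1,2\}$ and $C=\RR_{\ge0}^n$. For almost every $\xi\in(0,1)^k$ and every $N>2n$, there exist $f_1,\ldots,f_N\in\ZC$, with $f_i=X_i$ for $i\le n$, such that:
\begin{enumerate}
\item their coefficients have polynomial growth if $k=2$, and they have growth exponent at most $1/4$ if $k=1$;
\item they satisfy the zero lemma;
\item they have size exponent at most $1$ over $\xi$ at the point $q=(1/2,\xi_1,\ldots,\xi_1)$.
\end{enumerate}
\end{theorem}

In one variable, properties (1)--(3) force $N\le3$ for both values of $k$, by (\ref{ineq}). The case $k=1$ shows that the axioms behind Theorem \ref{main} cannot give even two algebraically independent values. The case $k=2$ shows that polynomial growth and the presence of the coordinates of $q$ are not enough to give three.

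Two limitations should be stated. We do not prove the analogue of Theorem \ref{nes} for the higher Ramanujan equations. Nor do we disprove it, since the series of Theorem \ref{barrier} are not claimed to be differentially algebraic. What we show is that a proof must use more about the equations than (i)--(iii). We also do not know whether the case $k=1$ of Theorem \ref{barrier} holds with polynomial growth.

\subsection{Terminology and notations}\label{terminology}

\subsubsection{}\label{rings}
A \emph{cone} is a closed convex cone $C\subset\RR^n$ with non-empty interior and containing no line. We write $|\nu|$ for the Euclidean norm of an exponent $\nu$, and $|I|=I_1+\cdots+I_n$ for a multi-index of differentiation. We put $\NN=\{0,1,2,\ldots\}$.

A generic linear form that is positive on $C\setminus\{0\}$ orders the monomials, and every non-zero series has a lowest term. So $\ZC$ is a domain, and the same holds over $\mathbf{F}_p$. If $u\in\Frac\ZC$ has lowest term $aX^\nu$ and is killed by all the $\theta_i$, then $\nu=0$. The same argument applied to $u-a$ shows that $u=a$. Thus the field of constants of $\Frac\ZC$ is $\QQ$.

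A series $f$ is \emph{differentially algebraic} if the field $\QQ\langle f\rangle=\QQ(\theta^If: I\in\NN^n)$ has finite transcendence degree. It has \emph{growth exponent} at most $\gamma$ if its coefficients satisfy $\log^+|a_\nu|=O(|\nu|^{\gamma'})$ as $|\nu|\to\infty$, for every $\gamma'>\gamma$. Polynomial growth gives the exponent $0$.

\subsubsection{}
A \emph{point} is an element $q$ of $(\CC^\times)^n$ or of $(\CC_p^\times)^n$. Put $y=(-\log|q_1|,\ldots,-\log|q_n|)$. We call $\pr\nu y$ the \emph{weight} of $\nu$, so that $|q^\nu|=e^{-\pr\nu y}$. The point is \emph{interior} if there is $c_0\ge1$ such that
\begin{align}\label{c0}
|\nu|\le c_0\pr\nu y\qquad\text{for all }\nu\in C.
\end{align}
A series of growth exponent less than $1$ converges at every interior point, and so do its derivatives.

\subsubsection{}
For a polynomial $P$, we let $\|P\|$ be the sum of the absolute values of its coefficients. If these are integers, the \emph{size} of $P$ is $t(P)=1+\deg P+\log\|P\|$, with $t(0)=1$.

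Let $\xi$ be a finite tuple of elements of the field in which $q$ lies. A series $f$ has \emph{size exponent} at most $s$ at $q$ over $\xi$ if, for every $j\ge1$, there are an integer $d_j\ge1$ and polynomials $P_{j,I}$ with integer coefficients such that
\begin{align*}
d_j\,\theta^If(q)=P_{j,I}(\xi)\quad(|I|\le j),\qquad \log d_j+\max_I t(P_{j,I})=O(j^{s'})\quad\text{for every }s'>s.
\end{align*}

\subsubsection{}
Series $f_1,\ldots,f_N$ \emph{satisfy the zero lemma} if there is a constant $c$ with the following property. For every $D\ge1$ and every non-zero complex polynomial $P$ of degree at most $D$ in each variable, $P(f_1,\ldots,f_N)$ has a non-zero coefficient at some $\nu$ with $|\nu|\le cD^{N/n}$. By linear algebra, no smaller exponent is possible.

\section{Multiplicities of series with integral coefficients}

This section provides the substitute for Nesterenko's use of Jensen's formula. Integrality gives a lower bound for the mean of $\log|F|$ on the real torus through $q$. A zero of high multiplicity makes $\log|F|$ very negative on a subset whose measure we can estimate. The $p$-adic case is then reduced to the complex one.

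\begin{prop}\label{mult}
Let $q$ be an interior point. There is a constant $c\ge3$, depending only on $C$ and $q$, with the following property. Let $F=\sum a_\nu X^\nu\in\ZC$ be non-zero, and suppose that the least weight $T$ in its support is at least $3$. Let $h\ge1$ satisfy
\begin{align}\label{hbound}
\sum_\nu|a_\nu|_\infty\,e^{-(\pr\nu y-T)/2}\le e^h,
\end{align}
and let $L\le T/c$ be an integer.
\begin{enumerate}
\item If $q$ is complex and $L\ge c\,T^{1-1/n}h^{1/n}$, then $\max_{|I|<L}|\theta^IF(q)|\ge e^{-cT}$.
\item If $q$ is $p$-adic and $L\ge c\,T^{1-1/n}h^{1/n}\log T$, then $\theta^IF(q)\neq0$ for some $I$ with $|I|<L$.
\end{enumerate}
\end{prop}

In the proof, $c_1,c_2,\ldots$ are positive constants depending only on $C$ and $q$. Among the exponents of weight $T$ in the support of $F$, we let $\nu_0$ be the lexicographically smallest.

\subsection{The complex case}

Consider the function
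\begin{align*}
G(z)=\sum_\nu a_\nu\,q^{\nu-\nu_0}e^{i\pr{\nu-\nu_0}{z}}.
\end{align*}
For real $z$ it is defined on the torus $\mathbf{T}=\RR^n/2\pi\ZZ^n$, and $|G|\le e^h$ there by (\ref{hbound}). We give $\mathbf{T}$ its Haar measure of mass one.

\begin{lemma}\label{mean}
We have $\int_{\mathbf{T}}\log|G|\ge0$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the vector $w=y+(\varepsilon,\varepsilon^2,\ldots,\varepsilon^n)$ satisfies $\pr{\nu-\nu_0}{w}>0$ for all $\nu\neq\nu_0$ in the support of $F$. Indeed, by (\ref{c0}), all but finitely many of these inequalities hold throughout a fixed neighborhood of $y$, and the others follow from the choice of $\nu_0$. For the same reason they remain true near $w$. We may therefore take $w$ rational, and then, after scaling, in $\ZZ^n$.

For $x\in\mathbf{T}$, the series $\sum a_\nu q^{\nu-\nu_0}e^{i\pr{\nu-\nu_0}{x}}\zeta^{\pr{\nu-\nu_0}{w}}$ converges absolutely on $|\zeta|\le1$. Its value at $0$ is $a_{\nu_0}$, and its value at $e^{i\varphi}$ is $G(x+\varphi w)$. By subharmonicity, the mean of $\log|G(x+\varphi w)|$ over $\varphi$ is at least $\log|a_{\nu_0}|\ge0$. Now integrate over $x$.
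\end{proof}

\begin{proof}[Proof of Proposition \ref{mult} (1)]
Put $\rho=L/(2c_0T)\le1/(4c_0)$, and let
\begin{align*}
B=\{z_1y+z' : z_1\in\CC,\ |z_1|\le1/4,\ z'\in y^\perp\otimes\CC,\ |z'|\le\rho\}.
\end{align*}
If $\nu\in C$ has weight $T+\sigma$ with $\sigma\ge0$, and $z\in B$, then
\begin{align*}
|\pr{\nu-\nu_0}{z}|\le\sigma/4+\rho c_0(2T+\sigma)\le\sigma/2+L.
\end{align*}
Hence $|G|\le e^{h+L}$ on $B$ by (\ref{hbound}). Write $G=\sum_jG_j$, with $G_j$ a homogeneous polynomial of degree $j$ in $z$. Since $B$ is stable under multiplication by complex numbers of modulus at most $1$, Cauchy's inequality gives $|G_j|\le e^{h+L}$ on $B$.

Fix $0<\lambda\le e^{-2}$, depending only on $y$, so small that $B'=\lambda B\cap\RR^n$ injects into $\mathbf{T}$. The measure of $B'$ is at least $c_1(L/T)^{n-1}$, and on $B'$ we have $\sum_{j\ge L}|G_j|\le2e^{h-L}$. For the remaining terms we use the identity
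\begin{align*}
G(z)=q^{-\nu_0}e^{-i\pr{\nu_0}{z}}\sum_I\theta^IF(q)\frac{(iz)^I}{I!},
\end{align*}
which gives $\sum_{j<L}|G_j|\le e^{c_2T}\max_{|I|<L}|\theta^IF(q)|$ on $B$.

Suppose that this maximum is less than $e^{-cT}$, where $c\ge c_2+1$. Since $3\le L\le T$, we get $|G|\le3e^{h-L}\le e^{h-L/2}$ on $B'$. Lemma \ref{mean} then yields
\begin{align*}
0\le h-\tfrac12c_1L\,(L/T)^{n-1}\le h\,(1-\tfrac12c_1c^n).
\end{align*}
This is false when $c$ is large.
\end{proof}

\subsection{The $p$-adic case}

\begin{proof}[Proof of Proposition \ref{mult} (2)]
We can write $q_i=\varpi^{w_i}\zeta_iu_i$, where $\varpi$ is a root of $p$, the vector $w\in\ZZ^n$ is a positive multiple of $y$, the $\zeta_i$ are roots of unity, and $|u_i-1|<1$. Put $r=\max(|\varpi|,|u_1-1|,\ldots,|u_n-1|)<1$. Let $R$ be the Laurent polynomial formed by the terms of weight $T$ in $F$. The function
\begin{align*}
H(z,Y)=\sum_\nu a_\nu(\varpi z)^{\pr{\nu-\nu_0}{w}}\zeta^\nu Y^\nu
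\end{align*}
is analytic and bounded by $1$ on the polydisc $|z-1|<|\varpi|^{-1}$, $|Y_i-u_i|<1$. Its expansion $\sum b_{j,I}(z-1)^j(Y-u)^I$ thus has $|b_{j,I}|\le|\varpi|^j$. Moreover $H(0,Y)=R(\zeta Y)$.

Suppose that $\theta^IF(q)=0$ whenever $|I|<L$. Then $b_{j,I}=0$ for $j+|I|<L$. Put $z=0$ and expand at $Y=(1,\ldots,1)$. The coefficient of $(Y-1)^I$ in $R(\zeta Y)$ has absolute value at most $r^{L-|I|}$. Since $\theta^IR(\zeta)$ is an integral combination of these coefficients of order at most $|I|$, we obtain
\begin{align*}
|\theta^IR(\zeta)|\le r^{L/2}\qquad(|I|\le L/2).
\end{align*}
But $\theta^IR(\zeta)$ is an algebraic integer in the fixed number field $\QQ(\zeta)$, and its complex conjugates are bounded by $e^h(c_0T)^{|I|}$. The two hypotheses on $L$ imply $h\le T$, hence $L\ge ch$. So, if $c$ is large, the product formula forces $\theta^IR(\zeta)=0$ for $|I|\le c_3L/\log T$, where we may take $c_3\le1/2$.

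Embed $\QQ(\zeta)$ in $\CC$, and put $q'=(\zeta_ie^{-y_i})_i$. This is a complex interior point with the same vector $y$, and $\theta^IR(q')=e^{-T}\theta^IR(\zeta)$. For large $c$, this contradicts part (1) applied to $R$, $q'$ and $\lfloor c_3L/\log T\rfloor$.
\end{proof}

\section{The auxiliary function}

We now prove Theorem \ref{criterion}. Apart from Proposition \ref{mult}, the plan is that of \cite{Nes96}. When $\kappa\ge1$ we use the following case of Philippon's criterion (\cite{Phi86} Th\'eor\`eme 2.11; see \cite{Nes96} Lemma 2.5).

\begin{theorem}[Philippon]\label{phil}
Let $\xi$ be a tuple of complex numbers and let $a,b,c',c''>0$. Suppose that, for every large integer $D$, there is a polynomial $A_D$ with integer coefficients such that $t(A_D)=O(D^a)$ and
\begin{align*}
-c'D^b\le\log|A_D(\xi)|\le-c''D^b.
\end{align*}
Then $\trdeg_\QQ\QQ(\xi)\ge m$ for every integer $m<b/a$.
\end{theorem}

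\subsection{Proof of Theorem \ref{criterion}}

Suppose that (\ref{ineq}) fails. Then $N>n$, and we can choose $\gamma'\in(\gamma,1)$, $s'>s$ and $\lambda$ such that
\begin{align*}
\beta:=\gamma'+(1-\gamma')\frac nN\le\frac{n-1+\beta}{n}<\lambda,\qquad(\kappa+1)s'\lambda<1.
\end{align*}
Let $D$ be a large integer. All implied constants below are independent of $D$.

\subsubsection{}
For $0<\eta\le1/2$, the norm $\|\sum a_\nu X^\nu\|_\eta=\sum|a_\nu|_\infty e^{-\eta\pr\nu y}$ is submultiplicative, and the growth hypothesis gives $\log^+\|f_j\|_\eta=O(\eta^{-\gamma'/(1-\gamma')})$. For $T\ge D$, put
\begin{align*}
h(T)=D^{1-\gamma'}T^{\gamma'},\qquad\eta(T)=\frac{h(T)}{2T}.
\end{align*}
Every monomial $M$ in $f_1,\ldots,f_N$ of degree at most $D$ in each of them then satisfies
\begin{align}\label{monomial}
e^{\eta(T)T}\,\|M\|_{\eta(T)}\le e^{O(h(T))}.
\end{align}

Let $T_0$ be a small constant multiple of $D^{N/n}$, so that at most $D^N/2$ exponents have weight less than $T_0$. By (\ref{monomial}), the coefficients of the monomials $M$ at these exponents are bounded by $e^{O(h(T_0))}$. Siegel's lemma gives a non-zero polynomial $P$ with integer coefficients, of degree at most $D$ in each variable and with $\log\|P\|=O(h(T_0))$, such that $F=P(f_1,\ldots,f_N)$ has no term of weight less than $T_0$.

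Since the $f_j$ are algebraically independent, $F\neq0$. Let $T\ge T_0$ be the least weight in its support. As $\eta(T)\le1/2$, inequality (\ref{monomial}) shows that (\ref{hbound}) holds with $h=O(h(T))=O(T^\beta)$.

\subsubsection{}
Put $L=\lceil T^\lambda\rceil$. For large $D$, Proposition \ref{mult} gives $I$ with $|I|<L$ and $\theta^IF(q)\neq0$. In the complex case it gives $|\theta^IF(q)|\ge e^{-cT}$. On the other hand,
\begin{align}\label{upper}
|\theta^IF(q)|\le e^{h-T}(c_0T)^L.
\end{align}
This is clear in the $p$-adic case. In the complex case it follows from (\ref{c0}), (\ref{hbound}) and the inequality $(T+\sigma)^Le^{-\sigma/2}\le T^L$ for $\sigma\ge0$.

\subsubsection{}
We may use the same denominators $d_j$ for all of $f_1,\ldots,f_N$. By Leibniz's rule, $\theta^IM(q)$ is a sum of at most $(ND)^L$ products of at most $ND$ factors $\theta^{J}f_i(q)$, whose orders $|J|$ add up to $|I|$. We write each factor with the denominator $d_{2^a}$, where $a\ge0$ is minimal with $|J|\le2^a$. A given $a\ge1$ occurs at most $2L/2^a$ times in a product. Therefore
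\begin{align*}
d=d_1^{ND}\prod_{a\ge1}d_{2^a}^{\lfloor2L/2^a\rfloor}
\end{align*}
is a common denominator. Both $\log d$ and the sum of the sizes of the numerators in a product are $O(D+L^{s'})$. So $d\,\theta^IF(q)=A_D(\xi)$, where $A_D$ has integer coefficients and
\begin{align*}
t(A_D)=O(h(T)+L\log D+D+L^{s'})=O(T^{s'\lambda}).
\end{align*}
Since $s'\lambda<1$, inequality (\ref{upper}) gives $0<|A_D(\xi)|\le e^{-T/2}$ for large $D$.

If $\kappa=0$, this contradicts Liouville's inequality $\log|A_D(\xi)|\ge-O(t(A_D))$. Otherwise $q$ is complex, $|A_D(\xi)|\ge e^{-cT}$, and the zero lemma gives $T\asymp D^{N/n}$. Theorem \ref{phil} then yields $\kappa\ge\kappa+1$, which is absurd. \qed

\begin{obs}\label{sharp}
Let $n\ge2$, $C=\RR_{\ge0}^n$ and $q=(1/2,\ldots,1/2)$. There are $2^{M^n}$ polynomials with coefficients in $\{0,1\}$ and degree less than $M$ in each variable. Their Taylor coefficients at $q$, multiplied by $2^{nM}$, are integers between $0$ and $8^{nM}$. If $M^{n-1}>4nL^n$, two of these polynomials agree to order $L$ at $q$. Let $R_L$ be $X_1^M$ times their difference. It has multiplicity at least $L$ at $q$, while we may take $T\asymp M\asymp L^{n/(n-1)}$ and $h=O(\log T)$. So the exponent $1-1/n$ in Proposition \ref{mult} cannot be lowered.

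Summing the $R_L$ over subsets of a rapidly increasing sequence of values of $L$ gives uncountably many series with coefficients in $\{0,\pm1\}$ and of size exponent at most $n/(n-1)$ at $q$ over the empty tuple. Infinitely many of them are algebraically independent. Thus (\ref{ineq}) is sharp for $\kappa=\gamma=0$ as $N\to\infty$.
\end{obs}

\section{Differentially algebraic series}

To deduce Theorem \ref{main} from Theorem \ref{criterion}, we bound the size of the derivatives of $f$ at an arbitrary point, and then treat the case in which $\QQ\langle f\rangle$ is too small for (\ref{ineq}) to apply.

\subsection{The size of the derivatives}

In one variable, the next lemma is classical and goes back to Hurwitz, Maillet and Popken; see \cite{Mah76}, and \cite{KR25} for recent refinements. We apply the classical argument along a generic line through $q$.

\begin{lemma}\label{size}
Let $f\in\ZC$ be differentially algebraic and of growth exponent less than $1$, and let $q$ be an interior point. If all the numbers $\theta^If(q)$ are algebraic, then $f$ has size exponent at most $1$ at $q$ over a tuple of algebraic numbers.
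\end{lemma}

\begin{proof}
Let $w=(w_1,\ldots,w_n)$ be indeterminates, put $\theta_w=\sum w_i\theta_i$, and consider
\begin{align*}
g(x)=\sum_{j\ge0}\theta_w^jf(q)\frac{x^j}{j!}=\sum_I\theta^If(q)\frac{w^I}{I!}x^{|I|}\in\overline{\QQ}[w][\![x]\!].
\end{align*}
If $N=\trdeg\QQ\langle f\rangle$, then $f,\theta_wf,\ldots,\theta_w^Nf$ are algebraically dependent over $\QQ(w)$. Hence there is a non-zero $P\in\ZZ[w][Y_0,\ldots,Y_N]$ such that $P[g]:=P(g,g',\ldots,g^{(N)})=0$. Take $P$ of least degree in $Y$. With $P_k=\partial P/\partial Y_k$, the series $P_k[g]$ are then not all zero.

Put $o=\min_k(\ord_xP_k[g]-k)$, and let $m_k\in\overline\QQ[w]$ be the coefficient of $x^{o+k}$ in $P_k[g]$. The polynomial $M_0(S)=\sum_km_kS(S-1)\cdots(S-k+1)$ is non-zero. Choose an integer $J>|o|+2N$ such that $M_0(j)\neq0$ for all integers $j>J$, and put $M(S)=M_0(S+J)$. Write
\begin{align*}
g=g_*+x^Jz,\qquad\deg_xg_*\le J,\qquad z=\sum_{j\ge1}z_j(w)x^j,
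\end{align*}
and let $\vartheta=x\frac{d}{dx}$. Expand $P[g]$ at $g_*$ as a polynomial in $x,z,\vartheta z,\ldots,\vartheta^Nz$. Since $P_k[g_*]\equiv P_k[g]\bmod x^{J+1-N}$, the part linear in the $\vartheta^kz$ is $x^{J+o}M(\vartheta)z$ modulo $x^{J+o+1}$. The terms of higher degree are divisible by $x^{2J-2N}$, hence by $x^{J+o+1}$. As $P[g]=0$ and $z(0)=0$, the term $P[g_*]$ is divisible by $x^{J+o+1}$ too. We obtain
\begin{align}\label{hurwitz}
M(\vartheta)z=x\,Q(x,z,\vartheta z,\ldots,\vartheta^Nz)
\end{align}
for a polynomial $Q$. The coefficients of $M$ and $Q$ lie in $K[w]$, where $K$ is the number field generated by the coefficients of $g_*$. After multiplying both sides by an integer, we may assume that they lie in $\mathcal{O}_K[w]$.

Equation (\ref{hurwitz}) expresses $M(j)z_j$ as an $\mathcal{O}_K[w]$-linear combination of products $z_{j_1}\cdots z_{j_r}$ with $j_1+\cdots+j_r<j$. Put
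\begin{align*}
\Delta_j=\prod_{i=1}^jM(i)^{\lfloor j/i\rfloor}.
\end{align*}
For such a product, $\Delta_j/(M(j)\Delta_{j_1}\cdots\Delta_{j_r})$ is a product of non-negative powers of the $M(i)$. By induction, $\Delta_jz_j\in\mathcal{O}_K[w]$. In particular $z_j\in K[w]$.

Let $b_i\in\mathcal{O}_K\setminus\{0\}$ be the leading coefficient of $M(i)$ for a monomial order in $w$. The logarithms of the absolute values of its conjugates are $O(\log2i)$. By Gauss's lemma, the integer $\prod_{i\le j}|N_{K/\QQ}(b_i)|^{\lfloor j/i\rfloor}$ is a common denominator for $z_1,\ldots,z_j$. Its logarithm is $O(j\log^22j)$.

Now fix an embedding of $K$ in $\CC$, and put
\begin{align*}
u_j=\|\Delta_jz_j\|\Big/\prod_{i\le j}\max(1,\|M(i)\|)^{\lfloor j/i\rfloor}.
\end{align*}
Let $Q^+(x,Z)$ be obtained from $Q$ by replacing each coefficient by its norm and each $\vartheta^kz$ by $Z$. For a constant $b$, the recursion shows that $u_j$ is at most $j^b$ times the coefficient of $x^{j-1}$ in $Q^+(x,\sum u_ix^i)$. By induction $u_j\le(j!)^bv_j$, where $v=\sum_{j\ge1} v_jx^j$ is the solution of $v=xQ^+(x,v)$, which converges near $0$. Thus $\log^+\|\Delta_jz_j\|=O(j\log^22j)$. The polynomial $\Delta_jz_j$ has degree $O(j\log2j)$, and $\|\Delta_j\|\ge\prod_i|b_i|^{\lfloor j/i\rfloor}$. The standard inequality $\|A\|\,\|B\|\le2^{n\deg AB}\|AB\|$ gives $\log^+\|z_j\|=O(j\log^22j)$.

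The lemma follows, with an integral basis of $K$ as the tuple.
\end{proof}

\subsection{Fields of small transcendence degree}

We use the rank one case of Grothendieck's $p$-curvature conjecture, due to the Chudnovskys, Andr\'e and Bost (see \cite{Bos01} Theorem 2.9). It says that an integrable connection on a line bundle over a smooth variety over a number field, whose $p$-curvature vanishes for almost all $p$, has a non-zero horizontal section over a finite covering.

\begin{lemma}\label{small}
Let $f\in\ZC$ be a series whose support spans $\RR^n$. If $\trdeg\QQ\langle f\rangle\le n$, then $f$ is algebraic over $\QQ(X_1,\ldots,X_n)$.
\end{lemma}

\begin{proof}
Put $E=\QQ\langle f\rangle$. If the derivatives of $f$ of order at most $j$ contain a transcendence basis of $E$, those of order at most $j+1$ generate a field stable under the $\theta_i$. So $E$ is finitely generated.

The $\theta_i$ are linearly independent over $E$ as derivations of $E$. Otherwise, take a shortest relation $\sum e_i\theta_i=0$, with one coefficient equal to $1$. Bracketing it with the $\theta_j$ shows that the $e_i$ are constants, hence rational by \ref{rings}. The support of $f$ would then lie in a hyperplane. So $\trdeg E=n$, and the $\theta_i$ form a basis of the derivations of $E$.

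Choose a finitely generated ring $R$ with fraction field $E$, smooth over $\ZZ$, whose module of derivations has the $\theta_i$ as a basis. We have $R\subset\ZC[1/\delta]$ for some $\delta\neq0$. Since $\QQ$ is algebraically closed in $E$, the ring $R/p$ is a domain for almost all $p$. For almost all $p$ we also have a homomorphism $R/p\to\Frac\mathbf{F}_p[\![C]\!]$ commuting with the $\theta_i$. Its kernel is a prime ideal stable under all derivations. The corresponding subvariety has full tangent space at its smooth points, so the kernel is zero. Hence $\theta_i^p=\theta_i$ on $R/p$.

Fix $i$, and define an integrable connection on the trivial line bundle by $\nabla_{\theta_j}=\theta_j-\delta_{ij}$. Modulo $p$ we have $\nabla_{\theta_j}^p=\theta_j-\delta_{ij}=\nabla_{\theta_j^p}$, so the $p$-curvature vanishes. There is therefore a non-zero $u$, algebraic over $E$, with $\theta_ju=\delta_{ij}u$ for all $j$. Its norm $u'\in E$ satisfies $\theta_ju'=m\delta_{ij}u'$, where $m=[E(u):E]$. Then $u'/X_i^m$ is a constant, and $X_i^m\in E$. As this holds for every $i$ and $\trdeg E=n$, the field $E$ is algebraic over $\QQ(X_1,\ldots,X_n)$.
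\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a basis $(\mu_j)$ of the subgroup of $\ZZ^n$ generated by the support of $f$. Take the $X^{\mu_j}$ as new variables, and intersect $C$ with the span of the $\mu_j$. The hypotheses remain true, and the new derivatives of $f$ are rational linear combinations of the old ones. We may thus assume that the support of $f$ spans $\RR^n$.

By Lemma \ref{small}, there are $N>n$ algebraically independent series among the $\theta^If$. If all the $\theta^If(q)$ were algebraic, Lemma \ref{size} would allow us to apply Theorem \ref{criterion} to these series with $\kappa=0$ and $s=1$. Inequality (\ref{ineq}) would give $N\le n$.
\end{proof}

\section{Modular forms on tube domains}

In this section we check the hypotheses of Theorem \ref{main} for modular forms. For Siegel modular functions, the transcendence degree of the differential field was computed by Bertrand and Zudilin \cite{BZ03}. We need only two bounds, and we prove them for every tube domain.

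Keep the notations of Corollary \ref{tube}. Let $G$ be the identity component of the group of holomorphic automorphisms of $\mathcal{D}$; we may assume that $\Gamma\subset G$. Its complexification $G_\CC$ acts on the compact dual of $\mathcal{D}$, hence birationally on $\CC^n$. Let $J(g,\tau)$ be the Jacobian determinant. That $f$ has positive weight means that some power of $f$ is fixed by $\Gamma$ under the action
\begin{align*}
(u|g)(\tau)=J(g,\tau)^l\,u(g\tau),
\end{align*}
for an integer $l\ge1$.

\begin{lemma}\label{difffield}
We have $n<\trdeg\QQ\langle f\rangle<\infty$.
\end{lemma}

\begin{proof}
Replacing $f$ by a power does not change the transcendence degree, so we assume that $f|\gamma=f$ for $\gamma\in\Gamma$. Since $f$ has rational coefficients, we may compute the transcendence degree over $\CC$.

By \cite{BB66} \S10, the field $\mathcal{M}$ of $\Gamma$-invariant meromorphic functions on $\mathcal{D}$ is finitely generated over $\CC$, of transcendence degree $n$. Let $x_1,\ldots,x_n$ be a transcendence basis, and put $W=\det(\partial x_i/\partial\tau_j)\neq0$. Let $V$ be the space of sections of the anticanonical bundle of the compact dual, viewed as functions of $\tau$ by means of the frame $\partial/\partial\tau_1\wedge\cdots\wedge\partial/\partial\tau_n$. It is finite-dimensional, and $WV$ is stable under composition with $\Gamma$. Taking exterior products of translation fields and of the Euler field shows that $V$ contains $1,\tau_1,\ldots,\tau_n$.

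Let $\mathbf{u}$ be the vector formed by a basis of $WV$. Among its iterated derivatives with respect to the $x_i$, choose a maximal family that is linearly independent over the meromorphic functions. Each $\gamma\in\Gamma$ acts on all these derivatives by one constant invertible matrix. So the coordinates of any derivative in this finite family lie in $\mathcal{M}$. The field generated over $\mathcal{M}$ by the entries of the derivatives of $\mathbf{u}$ is therefore finitely generated. It is stable under the $\partial/\partial x_i$ and contains $W$ and the $\tau_j$, so it is stable under the $\partial/\partial\tau_j$. It contains $f$, because $f/W^l\in\mathcal{M}$. This proves finiteness.

Let $P$ be a differential polynomial with constant coefficients that vanishes on $f$, and let $\tau\in\mathcal{D}$. The value of $P$ on $f|g^{-1}$ at the point $g\tau$ depends only on $g$ and on the derivatives of $f$ at $\tau$, and it is a rational function of $g\in G_\CC$. It vanishes on $\Gamma$, hence identically by Borel's density theorem. Thus, for $g$ near $1$, the function $f|g$ satisfies all these differential equations. The transcendence degree is consequently at least the rank of the linear map $Z\mapsto Zf$ on $\operatorname{Lie}G_\CC$ obtained by differentiating the action.

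The kernel of this map is stable under $\Gamma$, so it is an ideal. If it were non-zero, it would contain the translations and the homotheties of an irreducible factor of $\mathcal{D}$, of dimension $n'$ say. Then $f$ would be independent of the variables of that factor, and the infinitesimal homothety would send $f$ to $ln'f\neq0$. So the kernel is zero, and the transcendence degree is at least $\dim G>n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tube}]
Let $C$ be the closed dual cone of $\Omega$. The points in the statement are the interior points for $C$. By Koecher's principle, $f\in\ZC$ and $f$ has moderate growth: for fixed $y_0\in\Omega$, we have $|f(x+i\varepsilon y_0)|=O(\varepsilon^{-A})$ for some $A$, uniformly in $x\in\RR^n$ and $0<\varepsilon\le1$. Computing $a_\nu$ as a Fourier coefficient with $\varepsilon=1/|\nu|$ gives $a_\nu=O(|\nu|^A)$. By Lemma \ref{difffield}, $f$ is differentially algebraic and is transcendental over $\QQ(X_1,\ldots,X_n)$. Theorem \ref{main} applies.
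\end{proof}

\section{The limits of the method}

This section is devoted to Theorem \ref{barrier}. We build each series by alternating two operations. One rounds a coefficient to an integer without changing the derivatives of low order at $q$. The other moves the derivatives of a given order into $\ZZ[\xi]$. The first is a form of the noise shaping used in analog-to-digital conversion; polynomials like the $\Phi_L$ below appear in the work of G\"unt\"urk \cite{Gun03} and are close to those studied by Borwein, Erd\'elyi and K\'os \cite{BEK99}. It needs non-constant monomials whose value at $q$ has modulus very close to $1$, and these exist only when $n\ge2$.

We choose $\xi\in(0,1)^k$ with the following two properties.
\begin{enumerate}[(a)]
\item The number $\log\xi_1/\log2$ is irrational, with irrationality exponent $2$.
\item There is a constant $c$ such that $|P(\xi)|\ge\exp(-c\,t(P)^{k+1})$ for every non-zero polynomial $P$ in $k$ variables with integer coefficients.
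\end{enumerate}
Both hold for almost every $\xi$. For (a) this is classical, and for (b) it is a theorem of Mikhailov \cite{Mik07}. We put $q=(1/2,\xi_1,\ldots,\xi_1)$ and fix $N>2n$.

\subsection{Real polynomials with a zero of high order at $q$}

\begin{lemma}\label{filter}
For every $\nu\in\NN^n$ there are $\Psi_\nu\in\RR[X_1,\ldots,X_n]$ and an integer $\ell(\nu)\ge0$ such that:
\begin{enumerate}
\item all the terms of $\Psi_\nu-X^\nu$ have weight greater than $\pr\nu y$;
\item $\Psi_\nu$ vanishes to order at least $\ell(\nu)$ at $q$, and $\ell(\nu)=|\nu|^{1/(k+1)+o(1)}$ as $|\nu|\to\infty$;
\item $\|\Psi_\nu\|=O(1+|\nu|)$ if $k=2$, and $\log\|\Psi_\nu\|\le|\nu|^{1/4+o(1)}$ if $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L\ge1$, put
\begin{align*}
\Phi_L(x)=\binom{2L}{L}^{-1}\sum_{j=-L}^L(-1)^j\binom{2L}{L+j}x^{j^2}.
\end{align*}
This polynomial has degree $L^2$ and constant term $1$. It vanishes to order at least $L$ at $x=1$, because the finite difference of order $2L$ kills $j^{2r}$ for $r<L$. Moreover
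\begin{align}\label{gauss}
\binom{2L}{L+j}\Big/\binom{2L}{L}=\prod_{l=1}^{|j|}\Big(1-\frac{2l-1}{L+l}\Big)\le e^{-j^2/2L}.
\end{align}

Let $\nu_i$ be a largest coordinate of $\nu$. Put $i'=2$ if $i=1$, and $i'=1$ otherwise. By (a), the ratio $y_i/y_{i'}$ has irrationality exponent $2$. Its convergents from above thus provide, for every $L\ge1$, positive integers $a_L,b_L$ such that
\begin{align*}
L\le a_L\le L^{1+o(1)},\qquad0<b_Ly_{i'}-a_Ly_i\le\frac1{2L}.
\end{align*}
Let $L$ be the largest positive integer with $a_LL^{4-k}\le\nu_i$. If there is none, take $\Psi_\nu=X^\nu$ and $\ell(\nu)=0$. Otherwise define $\mu\in\ZZ^n$ by $X^\mu=X_{i'}^{b_L}X_i^{-a_L}$, and put
\begin{align*}
\Psi_\nu=X^\nu\,\Phi_L(X^\mu/q^\mu)^{L^{2-k}},\qquad\ell(\nu)=L^{3-k}.
\end{align*}
The choice of $L$ makes $\Psi_\nu$ a polynomial, and (1) holds because $\pr\mu y>0$. We have $L=|\nu|^{1/(5-k)+o(1)}$, and $(3-k)/(5-k)=1/(k+1)$ for $k=1,2$. This gives (2). Finally $q^{-\mu}\le e^{1/2L}$, so (\ref{gauss}) gives $\|\Psi_\nu\|\le(2L+1)^{L^{2-k}}$, which proves (3).
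\end{proof}

\subsection{Construction of the series}\label{construction}

For $\nu\in\NN^n$, put $B_\nu=\lceil(2+\pr\nu y)^{N+3}\rceil$, and let $U_\nu$ be an integer with $0\le U_\nu<B_\nu$. These integers will later be chosen at random. For $j\ge0$, let $T_j$ be the least integer $\ge j$ such that $\ell(\nu)>j$ for every $\nu$ of weight at least $T_j$. The sequence $(T_j)$ is non-decreasing, and $T_j\le j^{k+1+o(1)}$ by Lemma \ref{filter}.

We start from the polynomial $g=0$ and apply the following operations.
\begin{itemize}
\item[$(\mathrm{R}_\nu)$] At time $\pr\nu y$, let $x$ be the coefficient of $X^\nu$ in $g$. Add $(\lfloor x\rfloor+U_\nu-x)\Psi_\nu$ to $g$.
\item[$(\mathrm{A}_j)$] At time $T_j$, put $m=\lceil T_j/\log2\rceil$. Add $\sum_{|I|=j}\varepsilon_IX_1^m(X-q)^I$ to $g$, with real numbers $|\varepsilon_I|\le4^{-j}$ specified below.
\end{itemize}
When times coincide, we perform the $(\mathrm{A}_j)$ first, by increasing $j$, and then the $(\mathrm{R}_\nu)$ in a fixed order. Each operation has only finitely many predecessors.

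The polynomials added by all the $(\mathrm{A}_j)$ have total norm at most $\sum_j(j+1)^n2^{-j}$. At every stage, the coefficient of $X^\mu$ in $g$ is therefore bounded in absolute value by
\begin{align}\label{majorant}
\sum_j(j+1)^n2^{-j}+\sum_{\pr\nu y\le\pr\mu y}B_\nu\|\Psi_\nu\|.
\end{align}
This bound is polynomial in $|\mu|$ if $k=2$, and is at most $\exp(|\mu|^{1/4+o(1)})$ if $k=1$. In particular, at every stage, $\log^+|\theta^Ig(q)|=O((|I|+1)\log(|I|+2))$.

Operation $(\mathrm{A}_j)$ leaves the derivatives of order less than $j$ at $q$ unchanged. For $|I|=j$, it adds $\varepsilon_I\,I!\,q^I2^{-m}$ to $\theta^Ig(q)$. So it can move these numbers, independently of each other, by any amounts up to $\exp(-c(T_j+1))$, for a constant $c$. By Lemma \ref{digits}, we can choose the $\varepsilon_I$ so that afterwards
\begin{align}\label{jets}
\theta^Ig(q)=P_I(\xi),\qquad t(P_I)\le j^{1+o(1)}\qquad(|I|=j),
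\end{align}
where $P_I$ has integer coefficients. We make these choices by a fixed rule that depends only on $j$ and on the current $g$.

After $(\mathrm{R}_\nu)$, the coefficient of $X^\nu$ is the integer $\lfloor x\rfloor+U_\nu$, and no later operation changes it. So $g$ converges coefficientwise to a series $f\in\ZC$ whose coefficients are bounded by (\ref{majorant}). By the definition of $T_j$, no operation after $(\mathrm{A}_j)$ changes the derivatives of order $j$ at $q$. By dominated convergence, (\ref{jets}) holds for $f$.

Put $r=N-n>n$. We carry out this construction $r$ times, with all the $U_\nu$ independent and uniformly distributed, and call the resulting series $f_{n+1},\ldots,f_N$. Properties (1) and (3) of Theorem \ref{barrier} hold for every outcome. It remains to prove that (2) holds almost surely.

\subsection{The zero lemma}

We need a sequential form of the Schwartz--Zippel lemma.

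\begin{lemma}\label{SZ}
Let $x_1,\ldots,x_m$ be discrete random variables. Suppose that each $x_i$, conditionally on $x_1,\ldots,x_{i-1}$, takes any given value with probability at most $\eta$. Then a non-zero polynomial of total degree $d$ vanishes at $(x_1,\ldots,x_m)$ with probability at most $d\eta$.
\end{lemma}

\begin{proof}
Let $d'$ be the degree in $x_m$. By induction on $m$, the coefficient of $x_m^{d'}$ vanishes with probability at most $(d-d')\eta$. When it does not vanish, at most $d'$ values of $x_m$ are roots.
\end{proof}

\begin{lemma}\label{exponents}
For every $D\ge1$ there are $w_1,\ldots,w_r\in\NN^n$, of weight at least $D$ and of norm $O(D^{r/n})$, such that the vectors $a+\sum_jb_jw_j$, for $(a,b)\in\{0,\ldots,D\}^{n}\times\{0,\ldots,D\}^r$, are pairwise distinct.
\end{lemma}

\begin{proof}
Let $W=\lceil cD^{r/n}\rceil$ with $c$ large. Choose the $w_j$ independently and uniformly in $\{W,\ldots,2W-1\}^n$; their weights are at least $D$. Let $b\in\ZZ^r$ have maximum norm $m$, where $1\le m\le D$. By conditioning on all the vectors but one $w_j$ with $|b_j|=m$, we see that $\sum b_jw_j$ lies in $[-D,D]^n$ with probability at most $(3D/mW)^n$. There are $O(m^{r-1})$ such $b$. Since $r>n$, the sum of these probabilities is $O(D^r/W^n)$, which is less than $1$ for large $c$.
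\end{proof}

\begin{proof}[End of the proof of Theorem \ref{barrier}]
Fix $D$, and let $w_1,\ldots,w_r$ be as in Lemma \ref{exponents}. Let $\Delta_D$ be the determinant of the square matrix, of order $(D+1)^N$, formed by the coefficients of the series $X^af_{n+1}^{b_1}\cdots f_N^{b_r}$ at the exponents $a'+\sum_jb'_jw_j$. Here $(a,b)$ and $(a',b')$ run through $\{0,\ldots,D\}^N$.

Condition on all the $U_\nu$ of weight less than $D$. This fixes the part $g_j$ of $f_{n+j}$ of weight less than $D$. Then $\Delta_D$ is a polynomial of degree at most $rD(D+1)^N$ in finitely many of the remaining coefficients. This polynomial is not zero. Indeed, substitute $g_j+uX^{w_j}$ for $f_{n+j}$, divide the column $(a,b)$ by $u^{b_1+\cdots+b_r}$, and let $u\to\infty$. The matrix tends to the identity.

List the remaining coefficients in the order in which they are rounded. Each is the sum of a new variable $U_\nu$ and of a function of the earlier ones, and $B_\nu\ge D^{N+3}$. By Lemma \ref{SZ}, the probability that $\Delta_D=0$ is $O(D^{-2})$. By the Borel--Cantelli lemma, almost surely $\Delta_D\neq0$ for all large $D$.

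If $\Delta_D\neq0$ and $P\neq0$ has degree at most $D$ in each variable, then $P(f_1,\ldots,f_N)$ has a non-zero coefficient at one of the exponents $a'+\sum b_j'w_j$. These have norm $O(D^{1+r/n})=O(D^{N/n})$. Enlarging the constant takes care of small $D$.
\end{proof}

\appendix

\section{Approximation by values of polynomials}

The following lemma was used in \ref{construction}.

\begin{lemma}\label{digits}
Let $\xi\in(0,1)^k$ satisfy $|P(\xi)|\ge\exp(-c\,t(P)^{k+1})$ for every non-zero polynomial $P$ with integer coefficients. For every $x\in\RR$ and $T\ge1$, there is a polynomial $P$ with integer coefficients such that
\begin{align*}
|P(\xi)-x|\le e^{-T},\qquad t(P)=O\big(T^{1/(k+1)}+\log^+|x|\big).
\end{align*}
\end{lemma}

\begin{proof}
For large $u$, the box principle gives a non-zero $P$ with $t(P)=O(u^{1/(k+1)})$ and $|P(\xi)|\le e^{-u}$. Combined with the hypothesis, this gives constants $\delta>0$ and $v_0\ge1$ with the following property: for every $v\ge v_0$, there is $P$ such that
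\begin{align*}
\delta v\le-\log|P(\xi)|\le v,\qquad t(P)=O(v^{1/(k+1)}).
\end{align*}
Given an integer $m\ge0$, start from $v=m$, and replace $v$ by $v+\log|P(\xi)|$ for as long as $v\ge v_0$. The successive values of $v$ decrease at least geometrically. The product $Q_m$ of the polynomials used therefore satisfies
\begin{align*}
e^{-m}\le|Q_m(\xi)|\le e^{v_0-m},\qquad t(Q_m)=O\big((m+1)^{1/(k+1)}\big).
\end{align*}
Subtract from $x$ its integer part. Then, for $m=0,1,\ldots,\lceil T+v_0\rceil$, subtract from the remainder the nearest integer multiple of $Q_m(\xi)$. The multipliers are bounded by $e^{v_0+1}+1$, and the final remainder is at most $e^{-T}$ in absolute value.
\end{proof}

\end{document}
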